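\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Embedded spectrum at every coupling constant]{Embedded singular spectrum for perturbed periodic Jacobi matrices at every coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a period $T$ and a positive sequence $h(n)\to\infty$, we construct a single real potential $Q=(q_n)$, with $|q_n|\leq h(n)/n$, such that for every period-$T$ Jacobi operator $J_T$ and every real $g\neq0$ the operator $J_T+gQ$ has both dense eigenvalues and singular continuous spectrum throughout its absolutely continuous spectrum. The quasi-momenta of the eigenvalues can be prescribed, independently of $g$ and $J_T$. The rate of decay is optimal. For finitely many quasi-momenta and a compact set of parameters, a potential of order $1/n$ suffices. The result on eigenvalues is also proved for continuous Schr\"odinger operators. The method is to prescribe transfer matrices as holomorphic functions of the coupling constant.
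\end{abstract}

\maketitle

\section{Introduction}

In 1929 von Neumann and Wigner \cite{vNW} found a potential, behaving like $c\sin(2x)/x$, for which the Schr\"odinger operator has an eigenvalue inside its absolutely continuous spectrum (a.c.\ spectrum). Naboko \cite{Na} and Simon \cite{Si} showed that a potential bounded by $h(x)/(1+x)$, with $h$ tending to infinity arbitrarily slowly, can produce a dense set of such eigenvalues, and Kiselev \cite{Ki} obtained embedded singular continuous spectrum at the same rate. In each of these constructions the potential is tuned to one operator, and the resulting spectrum is regarded as inherently unstable: it disappears for almost every boundary condition \cite{DK}, and embedded eigenvalues are typically removed by small perturbations \cite{AHM,AHS}. In this paper we show that all of this spectrum can nevertheless survive every change in the strength of the potential, and every change of a periodic background within a fixed period.

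We work with the Jacobi operators in $l^2(\N)$ given by
\[
(J_Tu)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\quad n\geq1,\qquad u_0:=0,
\]
where $a_n>0$ and $b_n\in\R$ have period $T$ (not necessarily minimal). The monodromy matrix $M(\lambda)$ takes $(u_0,u_1)^\top$ to $(u_T,u_{T+1})^\top$ for solutions of the recurrence relation with spectral parameter $\lambda$. It has determinant one.

\begin{mydef}
The elliptic spectrum is $\sigma_{ell}(J_T):=\{\lambda\in\R:|\Tr M(\lambda)|<2\}$. On this set the quasi-momentum $\theta(\lambda)\in(0,\pi)$ is defined by $\Tr M(\lambda)=2\cos\theta(\lambda)$.
\end{mydef}

The set $\sigma_{ell}(J_T)$ consists of $T$ open intervals, each mapped diffeomorphically onto $(0,\pi)$ by $\theta$, and its closure is $\sigma_{ess}(J_T)$. We consider $J_T+gQ$, where $Q$ is the diagonal matrix with real entries $q_n$ and $g\in\R$ is the coupling constant.

Judge, Naboko and Wood \cite{JNW1,JNW2,JNW3} embedded eigenvalues into $\sigma_{ell}(J_T)$. Our starting point is \cite{JNW2}, where the potential $c\sin(n\omega+\phi)/n$ is shown to give an $l^2$ solution for all large $|c|$, provided $\omega$ and $\theta(\lambda)$ satisfy a quantisation condition and $\lambda$ avoids a finite set. To obtain an eigenvector the first entries of the potential are then altered, in a way that depends on $c$ and on $J_T$. Liu and Ong \cite{LO} embedded any non-resonant countable set, for a given $J_T$ and $g=1$, with $|q_n|\leq h(n)/n$. For $T=1$ see also \cite{CLL,Re}. Our main theorem removes the dependence of the potential on $g$ and on $J_T$, with no loss in the rate of decay.

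\begin{thm}\label{main}
Let $T\in\N$, let $\Theta\subset(0,\pi)\setminus\{\frac{\pi}{2}\}$ be countable, and let $0<h(n)\to\infty$. There is a real sequence with $|q_n|\leq h(n)/n$ such that, for every period-$T$ Jacobi operator $J_T$ and every real $g\neq0$,
\begin{enumerate}[(i)]
\item every $\lambda\in\sigma_{ell}(J_T)$ with $\theta(\lambda)\in\Theta$ is an eigenvalue of $J_T+gQ$;
\item $\sigma_{s.c.}(J_T+gQ)=\sigma_{a.c.}(J_T+gQ)=\sigma_{ess}(J_T)$.
\end{enumerate}
\end{thm}

For dense $\Theta$ all three spectral types therefore fill every band, for all values of the $2T+1$ parameters with $g\neq0$. Stable embedded eigenvalues already occur at the Wigner-von Neumann rate.

\begin{thm}\label{coulomb}
Let $\Theta\subset(0,\pi)\setminus\{\frac{\pi}{2}\}$ be finite and let $\mathcal{C}$ be a compact subset of the space $(0,\infty)^T\times\R^T\times(\R\setminus\{0\})$ of pairs $(J_T,g)$. There is a real sequence $q_n=O(1/n)$ for which Theorem~\ref{main}(i) holds for all $(J_T,g)\in\mathcal{C}$.
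\end{thm}

\begin{remark}
Neither rate can be improved. For the free operator, which has every period, $q_n=O(1/n)$ excludes singular continuous spectrum \cite{Liu}, and for any $J_T$ the condition $q_n=o(1/n)$ excludes eigenvalues in $\sigma_{ell}(J_T)$ \cite{LO}. The potential must also change sign. Indeed, eigenvectors $u,u'$ belonging to one $\lambda\in\sigma_{ell}(J_T)$ and two different couplings satisfy $\langle Qu,u'\rangle=0$, whereas $\langle Qu,u\rangle\neq0$ if $Q$ has one sign, and this allows only countably many couplings. The quasi-momentum $\frac\pi2$, which is also excluded from the results on multiple eigenvalues in \cite{JNW2}, is not treated here.
\end{remark}

The difficulty is that the first row condition is now a continuum of equations, one for each $g$, and any error in it is amplified by the very mechanism that makes the solution decay. It must therefore be corrected indefinitely, using a potential whose $l^1$ norm up to the site $n$ is only about $\log n$.

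The proof has six steps. Section~\ref{s2} reduces all the parameters to one, $z$. Sections~\ref{s3} and \ref{s4} show that a potential of order $1/n$ on $[n,n^{1+\eps}]$ can reproduce prescribed holomorphic matrix functions of $z$ up to any negative power of $n$. Section~\ref{s5} uses this to produce decaying solutions for a compact set of $z$, and proves Theorem~\ref{coulomb}. Section~\ref{s6} enlarges that set, and Section~\ref{s7} splits an eigenvalue in two. The steps are combined in Section~\ref{s8}, which ends with the continuous case (Theorem~\ref{cont}).

\begin{remark}
The idea of reaching singular continuous spectrum by repeatedly splitting eigenvalues is Kiselev's \cite{Ki}, and the device of treating the energies in turn appears in \cite{LO}. The compensation of an unknown amplitude by products of non-commuting exponentials is known in quantum control, under the names of composite pulses and ensemble control \cite{BHC,LK}. The expansion in Lemma~\ref{sinh} is a hyperbolic form of the arcsine expansion used in \cite{AGGW}.
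\end{remark}

\section{Variation of parameters}\label{s2}

In this section we eliminate the periodic background and fix notation. The potential will vanish off $T\N$, and we write $V_n:=q_{nT}$. Put
\[
H:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad S:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad R:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
\begin{equation}\label{X}
X_n(\theta):=-\big(\sin(2n\theta)H+\cos(2n\theta)S+R\big)=-e^{n\theta R}(S+R)e^{-n\theta R}.
\end{equation}
Note that $X_n(\theta)^2=0$. We call a number $\theta\in(0,\frac\pi2)$ a \emph{level}. For a level $\theta$ and $z\in\mathbb{C}$ define
\[
\Phi(n',n):=(I+zV_{n'}X_{n'}(\theta))\cdots(I+zV_{n+1}X_{n+1}(\theta)),
\]
\[
y_n:=\Phi(n,0)e_1,\qquad \mu(\theta,z):=\sum_{n\geq0}y_n\cdot y_n .
\]
The dot denotes the bilinear product, so the \emph{mass} $\mu$ equals $\sum\|y_n\|^2$ for real $z$.

\begin{lemma}\label{reduce}
Let $g\in\R\setminus\{0\}$ and $\lambda\in\sigma_{ell}(J_T)$, with $\theta(\lambda)\neq\frac\pi2$. Put
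\begin{equation}\label{z}
\theta:=\min\{\theta(\lambda),\pi-\theta(\lambda)\},\qquad z:=\pm\frac{gM_{12}(\lambda)}{2a_T\sin\theta},
\end{equation}
with the sign of $\frac\pi2-\theta(\lambda)$. Then $z\neq0$, and the formal solution of $(J_T+gQ)u=\lambda u$ with $u_1=1$ satisfies $\|u\|^2\leq C(\lambda)\mu(\theta,z)$. Here $C(\lambda)$ is locally bounded and independent of $g$ and $V$.
\end{lemma}

\begin{proof}
The eigenvalues of $M$ are non-real, so $M_{12}\neq0$. The vector $(u_{nT},u_{nT+1})^\top$ is obtained from its predecessor by applying $M$ and then subtracting $gV_nu_{nT}/a_T$ from the second entry. Since $M+M^{-1}=(\Tr M)I$, the numbers $v_n:=u_{nT}$ satisfy
\[
v_{n+1}+v_{n-1}+xV_nv_n=2\cos\theta(\lambda)\,v_n,\qquad x:=gM_{12}/a_T,\quad v_0=0,\quad v_1=M_{12}.
\]
Replacing $v_n$ by $(-1)^nv_n$ changes $(\theta(\lambda),x)$ into $(\pi-\theta(\lambda),-x)$, so we may suppose $\theta(\lambda)=\theta$. Let $c_n:=(\sin n\theta,\cos n\theta)^\top$ and $d_n:=(\cos n\theta,-\sin n\theta)^\top$. Then $X_n=-2d_nc_n^\top$, $c_n\cdot d_n=0$ and $c_{n+1}\cdot d_n=\sin\theta$. Hence $c_n\cdot y_n$ solves the same recurrence, and $v_n=M_{12}\,c_n\cdot y_n/\sin\theta$. Finally, $u_{nT+1}=(v_{n+1}-M_{11}v_n)/M_{12}$, and the other entries in each period follow from the unperturbed recurrence.
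\end{proof}

We use the elementary matrices
\[
L(f):=\begin{pmatrix}1&0\\f&1\end{pmatrix},\quad U(f):=\begin{pmatrix}1&f\\0&1\end{pmatrix},\quad D(u):=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix},
\]
which satisfy
\begin{gather}
L(f)D(u)=D(u)L(u^2f),\label{LD}\\
D(u)=L(-f_2/u)\,U(f_1)\,L(f_2)\,U(-f_1/u)\quad\text{if }u=1+f_1f_2,\label{four}\\
e^{\phi R}=U(\tan\tfrac\phi2)\,L(-\sin\phi)\,U(\tan\tfrac\phi2).\label{rot}
\end{gather}
Suppose that all partial products of $p$ matrices in $SL_2(\mathbb{C})$ have norm at most $b$, and that each factor is changed by at most $\eta$, where $pb^2\eta\leq1$. Since $\|G^{-1}\|=\|G\|$ on $SL_2(\mathbb{C})$, variation of parameters shows that each partial product changes by at most
\begin{equation}\label{compose}
b\big((1+b^2\eta)^p-1\big)\leq2pb^3\eta .
\end{equation}

A \emph{box} is a set $\{z:r_1\leq|\re z|\leq r_2,\ |\im z|\leq r_3\}$ with $0<r_1<r_2$ and $r_3>0$. It consists of two rectangles and does not contain $0$. We write $K\Subset B$ if $K$ lies in the interior of $B$. For a box, or a closed disc centred at $0$, we denote by $\OO(B)$ the functions which are continuous on $B$, holomorphic inside, and \emph{real} in the sense that $f(\bar z)=\overline{f(z)}$. The supremum norm is $\|f\|_B$. Constants $C$ may change from line to line, but never depend on the large parameter $N$.

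\section{Preparation for the construction of transfer matrices}\label{s3}

Here we approximate $L(f)$ by products of exponentials which are linear in $z$. It is essential that accuracy $e^{-\beta N}$ costs only $O(N)$, and that the intermediate products remain of moderate size.

A \emph{word} is a product $W(z)=e^{zY_p}\cdots e^{zY_1}$ with $Y_i\in\mathfrak{sl}_2(\R)$. Its \emph{size} is $\sum(1+\|Y_i\|)$, and its \emph{prefixes} are the words $e^{tzY_i}e^{zY_{i-1}}\cdots e^{zY_1}$, $0\leq t\leq1$. Its \emph{twist} is the coefficient of $R$ when $\sum Y_i$ is expanded in the basis $H,S,R$. A word of twist zero is \emph{balanced}. The inverse of a word is again a word. We begin with functions holomorphic on a very large disc.

\begin{lemma}\label{sinh}
Given $r,\beta,\delta>0$ there is $\varrho>r$ with the following property. Let $\DD=\{|z|\leq\varrho\}$ and $C_0>0$. For large $N$ and every $f\in\OO(\DD)$ with $\|f\|_\DD\leq C_0$, there is a balanced word $W$ of size at most $CN$ such that
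\[
\|W-L(z^2f)\|\leq e^{-\beta N}\quad\text{for }|z|\leq r,\qquad W-L(z^2f)=O(z^3)\quad\text{as }z\to0 .
\]
Its prefixes have norm at most $e^{\delta N}$ for $|z|\leq r$, and twist bounded by $C$.
\end{lemma}

\begin{proof}
Choose $s>0$ with $sr\leq\frac14$ and $2(\beta+1)sr<\delta$. Put $\varrho:=\pi/s$ and $\sigma:=\sinh(sz)$, so that $|\sigma|<e^{-1}$ for $|z|\leq r$. The absolute values of the Taylor coefficients of $\operatorname{arcsinh}$ add up to $\frac\pi2$. Substituting $z=s^{-1}\operatorname{arcsinh}\sigma$ into the Taylor series of $zf$ and using Cauchy's estimates, we obtain
\[
zf(z)=\sum_{k\geq1}c_k\sigma^k,\qquad c_k\in\R,\quad\sum|c_k|\leq C_0\varrho .
\]
Truncation at $k_0:=\lceil(\beta+1)N\rceil$ gives an error $O(e^{-(\beta+1)N})$. The truncated sum equals $\sum_{|l|\leq k_0}\kappa_le^{lsz}$, where $\sum|\kappa_l|\leq C_0\varrho$, and $\sum\kappa_l=0$ because it vanishes at $z=0$. By \eqref{LD},
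\[
L(z\kappa_le^{lsz})=e^{-lszH/2}\,e^{z\kappa_l(S-R)/2}\,e^{lszH/2}.
\]
Multiply these matrices in the order of $l$ and merge adjacent diagonal factors. The result is a balanced word of size $O(k_0)$. Each prefix is $e^{tzH}$, with $|t|\leq k_0s/2$, multiplied by a lower triangular matrix of norm at most $Ce^{k_0sr}$. This gives the stated bounds.
\end{proof}

Next we obtain high powers of diagonal matrices by diagonalising one fixed word.

\begin{lemma}\label{diag}
Let $\psi$ be a real polynomial divisible by $z^4$, let $\DD$ be a closed disc centred at $0$, and let $\eps>0$. There are $m\in\N$, a balanced word $W$, and real functions $\widetilde\psi,f_1,f_2$, holomorphic near $\DD$, such that $\|\widetilde\psi-\psi\|_\DD<\eps$, $\|f_i\|_\DD\leq1$ and
\begin{equation}\label{power}
D(e^{t\widetilde\psi})=e^{-tmzH}\,\Pi^{-1}W^t\,\Pi\quad(t\in\mathbb{Z}),\qquad\Pi:=L(z^2f_1)U(z^2f_2).
\end{equation}
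\end{lemma}

\begin{proof}
We work on the disc $2\DD$. Put $\chi_0:=z/m+\psi/m^2$, with $m$ so large that $z^{-1}\sinh\chi_0$ has no zeros there. By \eqref{four} with $f_1=z^2$, the matrix $D(e^{\psi/m^2})$ is a product of four triangular matrices whose off-diagonal entries are entire and divisible by $z^2$. Lemma~\ref{sinh} applies to each of them, since conjugation by $R$ takes $L(f)$ to $U(-f)$ and preserves the twist. Thus there is a balanced word $W_0=D(e^{\chi_0})+z^3Z$, with $Z$ as small as we please on $2\DD$.

The matrix $(W_0-I)/z$ is diagonal with uniformly separated entries, up to the error $z^2Z$. By the contraction principle, applied to the quadratic equations for the slopes, it has real holomorphic eigenvectors $(1,z^2f_1)^\top$ and $(z^2f_3,1)^\top$ with $f_1,f_3$ small. Put $f_2:=f_3/(1-z^4f_1f_3)$. Then $W_0=\Pi D(e^\chi)\Pi^{-1}$, with $\chi$ arbitrarily close to $\chi_0$. Take $W:=W_0^{m^2}$ and $\widetilde\psi:=m^2\chi-mz$.
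\end{proof}

To reach functions defined only on a box we use an expansion of Cauchy-Weil type.

\begin{lemma}\label{weil}
Let $B\Subset B'$ be boxes.
\begin{enumerate}[(a)]
\item For $c\in\R$ and $\eps>0$ there are finitely many real polynomials $\psi_j$, divisible by $z^4$, with $|\psi_j-c|<\eps$ on $B$ and $\max_j\re\psi_j>1$ on $\partial B'$.
\item Let $\psi_j$ be finitely many real functions, holomorphic near a closed disc $\DD\supset B'$ centred at $0$, with $\max_j\re\psi_j>1$ on $\partial B'$. Write $w_j^k:=e^{2k\psi_j}$. There are linear maps $f\mapsto f_{jl}$ from $\OO(B')$ to $\OO(\DD)$ such that, with $\cS_kf:=\sum_j\sum_{0\leq l<k}w_j^lf_{jl}$ for real $k\geq0$,
\[
\|f_{jl}\|_\DD\leq Ce^{-2l}\|f\|_{B'},\qquad\|f-\cS_kf\|_B\leq Ce^{-2k}\max_j\|w_j\|_B^k\,\|f\|_{B'}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\zeta\in\partial B'$ apply Runge's theorem to the function equal to $c/z^4$ near $B$ and to $2/z^4$ near $\zeta$ and $\bar\zeta$. Symmetrise, multiply by $z^4$, and use the compactness of $\partial B'$.

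(b) Partition $\partial B'$ into Borel sets $\Gamma_j$, symmetric about $\R$, on which $|w_j|\geq e^2$, and put
\[
f_{jl}(z):=\frac1{2\pi i}\int_{\Gamma_j}\frac{w_j(\zeta)-w_j(z)}{\zeta-z}\,\frac{f(\zeta)\,d\zeta}{w_j(\zeta)^{l+1}}.
\]
The first bound is immediate. For integer $k$ and $z\in B$, Cauchy's formula gives
\[
f(z)-\cS_kf(z)=\sum_j\frac1{2\pi i}\int_{\Gamma_j}\Big(\frac{w_j(z)}{w_j(\zeta)}\Big)^k\frac{f(\zeta)\,d\zeta}{\zeta-z},
\]
and the second bound follows.
\end{proof}

\begin{prop}\label{words}
Let $B\Subset B'$ be boxes, $\beta\in\N$ and $0<\delta\leq1$. For large integers $N$ and every $f\in\OO(B')$ with $\|f\|_{B'}\leq e^{\delta N}$ there is a balanced word $W$, of size at most $CN$, with $\|W-L(f)\|_B\leq e^{-\beta N}$. Its prefixes have norm at most $e^{7\delta N}$ on $B$, and twist bounded by $C$. The same is true for $U(f)$.
\end{prop}

\begin{proof}
By Runge's theorem choose a real polynomial $\psi_0$, divisible by $z^4$, with $|\psi_0-\delta|<\delta/4$ on $B'$. Choose $\psi_j$, $j\geq1$, by Lemma~\ref{weil}(a) with $|\psi_j|<\delta/(4\beta+8)$ on $B$. Let $B'\subset\{|z|\leq r\}$, and take the disc $\DD$ given by Lemma~\ref{sinh} for $r$, $\beta+14$ and $\delta$. Now replace each $\psi_j$, $j\geq0$, by the function $\widetilde\psi_j$ of Lemma~\ref{diag}, so close to it that all the strict inequalities persist. We drop the tildes and put $w_j:=e^{2\psi_j}$. None of these choices involves $N$ or $f$.

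The function $F:=f/(z^2w_0^N)$ is $O(e^{-\delta N/2})$ on $B'$. For $k:=(\beta+2)N$, Lemma~\ref{weil}(b) gives
\[
\|f-z^2w_0^N\cS_kF\|_B\leq Ce^{5\delta N/2-2k}=o(e^{-\beta N}).
\]
Let $\eps>0$ be small, and divide the range $0\leq l<k$ into a bounded number of intervals of length at most $\eps N$. Indexing these by their first points $t$, we have
\[
\cS_kF=\sum_{j,t}w_j^tP_{jt},\qquad\|P_{jt}\|_\DD\leq Ce^{C\eps N-\delta N/2}\leq1 .
\]
By \eqref{LD},
\[
L(z^2w_0^N\cS_kF)=\prod_{j,t}D(u_{jt})^{-1}L(z^2P_{jt})D(u_{jt}),\qquad u_{jt}:=e^{N\psi_0+t\psi_j}.
\]
Write each $D(u_{jt})$ as a bounded number of factors $D(e^{t'\psi_i})$ with integers $0\leq t'\leq\eps N$, and its inverse correspondingly. The whole product then has a bounded number of factors. On $B$ each partial product has the form $D(u)L(f')$, with $|u|^{\pm1}\leq e^{3\delta N/2}$ and $|f'|\leq Ce^{5\delta N/2}$, so its norm is at most $Ce^{4\delta N}$.

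Replace each $L(z^2P_{jt})$ by the word from Lemma~\ref{sinh}. For a diagonal factor use \eqref{power}, replacing $\Pi$ by the product of the two words from Lemma~\ref{sinh}, and $\Pi^{-1}$ by the inverse of that product. The matrix $\Pi$ is bounded, and the prefixes of $W^{\pm t'}$ and $e^{\pm t'mzH}$ are $O(e^{C\eps N})$. So, for small $\eps$, every factor is approximated to within $e^{-(\beta+13)N}$ by a balanced word of size $O(N)$, whose prefixes have bounded twist and norm at most $e^{2\delta N}$. The result follows from \eqref{compose}. For $U(f)$, conjugate by $R$.
\end{proof}

\section{Construction of prescribed transfer matrices}\label{s4}

In this section we convert words into potentials, at several levels at once. We say that $\Lambda\in\N$ \emph{resolves} the levels $\theta_1,\dots,\theta_d$ if the $2d+1$ points $1,e^{\pm2i\theta_j}$ are at mutual distance at least $8d/\Lambda$. The constants below depend neither on $\Lambda$ nor on the position of the levels, which will be needed in Section~\ref{s7}. Let
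\[
\cV:=\big\{(s_jH+t_jS+\rho R)_{j=1}^d:\ s_j,t_j,\rho\in\R\big\},\qquad X_n:=(X_n(\theta_j))_{j=1}^d\in\cV .
\]
All levels share the coefficient of $R$, and this is the reason for using balanced words.

\begin{lemma}\label{block}
For $d,k\in\N$ there are $\ell\in\N$ and $C$ with the following property. If $\Lambda$ resolves $d$ levels, $n\geq0$, and $Y\in\cV$ has $\|Y\|\leq1$, then there are real numbers $|t_\nu|\leq C/\Lambda$ such that, in every component,
\[
(I+zt_{n+\ell\Lambda}X_{n+\ell\Lambda})\cdots(I+zt_{n+1}X_{n+1})=e^{zY}\mod z^{k+1}.
\]
\end{lemma}

\begin{proof}
On any window of $\Lambda$ consecutive sites, the Gram matrix of the sequences $1,e^{\pm2i\nu\theta_j}$ has diagonal entries $\Lambda$ and other entries of modulus at most $\Lambda/(4d)$. Its inverse has norm at most $2/\Lambda$. Hence every $Y\in\cV$ is a sum $\sum t_\nu X_\nu$ over the window, with $t_\nu$ real, linear in $Y$ and bounded by $C\|Y\|/\Lambda$.

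Work modulo $z^{k+1}$. The space $z\cV$ generates a real nilpotent Lie algebra $\mathfrak g$, which depends only on $d$ and $k$, and all our products lie in the group $\exp\mathfrak g$. By Chow's theorem some map $(Y_1,\dots,Y_p)\mapsto e^{zY_p}\cdots e^{zY_1}$ from $\cV^p$ to $\exp\mathfrak g$ is a submersion at some point. (Near a point where the rank is maximal over all $p$, the image is a submanifold tangent to the right-invariant fields given by $z\cV$, hence also to their brackets.) Append the inverse of the word at that point. We obtain a closed ball $\{\|b\|\leq r_0\}$ in $\mathfrak g$ on which $e^b$ is a product of a fixed number of factors $e^{zY_i(b)}$, with $Y_i(b)\in\cV$ continuous.

Replace each factor by $m$ consecutive windows, each representing $Y_i(b)/m$. The product over one window is $I+zY_i(b)/m+O(m^{-2})$. So the total product is $e^{F(b)}$, where $F$ is continuous and $F(b)=b+O(1/m)$, uniformly in $n$, $\Lambda$ and the levels. Fix $m$ with $\|F(b)-b\|\leq r_0/2$. Brouwer's theorem, applied to $b\mapsto b_0+b-F(b)$, shows that $F$ takes every value $b_0$ with $\|b_0\|\leq r_0/2$. A fixed number of such products gives $e^{zY}$.
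\end{proof}

Since $\sum|t_\nu|\leq C\ell$, the choice $V_\nu=st_\nu$ on this \emph{block} of $\ell\Lambda$ sites gives
\begin{equation}\label{step}
\Phi(n+\ell\Lambda,n)=e^{szY}+O(s^{k+1}),\qquad\Phi(\nu,n)=I+O(s)\quad(n\leq\nu\leq n+\ell\Lambda),
\end{equation}
uniformly for $0\leq s\leq1$ and bounded $z$.

\begin{mydef}
A $\delta$-chain on $B'$, at scale $N$ and of length $p$, is a sequence $I=G_0,G_1,\dots,G_p$ in which each $G_iG_{i-1}^{-1}$ is $L(f)$, $U(f)$ or $D(u)$, with $f,u,1/u\in\OO(B')$ bounded by $e^{\delta N}$. It leads from a matrix $Z$ to $G_pZ$ through the matrices $G_iZ$.
\end{mydef}

If $\|\phi\|_{B'}\leq CN$, then $D(e^\phi)$ is the end of a $\delta$-chain of bounded length consisting of matrices $D(e^{\tau\phi})$, $0\leq\tau\leq1$. Large diagonal factors will always be divided in this way. We write $n(N):=\lfloor\Lambda e^N\rfloor$.

\begin{prop}\label{chain}
Fix $d,p\in\N$, boxes $B\Subset B'$, and $\beta,\eps>0$, $0<\delta\leq\frac12$. There are $A$ and $N_0$ with the following property. Let $\Lambda$ resolve $d$ levels, let $N\geq N_0$, and let a $\delta$-chain $(G_i)$ on $B'$, at scale $N$ and of length $p$, be given for each level. Put $n:=n(N)$ and $n':=n((1+\eps)N)$. Then there are real numbers $|V_\nu|\leq A/\nu$, $n<\nu\leq n'$, such that at every level
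\[
\|\Phi(n',n)-G_p\|_B\leq e^{-\beta N}.
\]
Moreover, for each $n\leq\nu\leq n'$ we have $\|\Phi(\nu,n)-PG_i\|_B\leq e^{-\beta N}$ for some $i$ and some matrix function with $\|P\|_B\leq e^{20\delta N}$.
\end{prop}

\begin{proof}
Use \eqref{four} with $f_1=1$ to express the diagonal factors through triangular ones. Apply Proposition~\ref{words} to each triangular factor, with $\lceil N\rceil$, $2\delta$ and an accuracy so high that \eqref{compose} makes the total error $o(e^{-\beta N})$. For each level this gives a balanced word of size $O(N)$ approximating $G_p$, with prefixes of the form $PG_i+o(e^{-\beta N})$, $\|P\|_B\leq e^{18\delta N}$.

Extend each exponent $Y$ in the word for the $j$-th level to an element of $\cV$, by placing $\rho R$ in the other components, where $\rho$ is the coefficient of $R$ in $Y$. At the other levels the extended word equals $I$, because it is balanced, and its prefixes are bounded, because their twists are. Concatenate the $d$ extended words.

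Now divide every exponent into pieces $sY$ with $\|Y\|=1$, and realise them on successive blocks by \eqref{step}. On the block following the site $\nu$ take $s=A'\Lambda/\nu$, or less if this completes the exponent. The sum of $\Lambda/\nu$ over the available blocks is at least $\eps N/(2\ell)$. So for a suitable constant $A'$ the word is completed before $n'$, and we put $V_\nu=0$ on the remaining sites. Clearly $|V_\nu|\leq CA'/\nu$.

There are at most $e^{(1+\eps)N}$ blocks, each with error $O(e^{-(k+1)N})$. The prefixes are bounded by $e^{C'N}$, with $C'$ independent of $k$. By \eqref{compose}, a sufficiently large fixed $k$ makes the total error $o(e^{-\beta N})$.
\end{proof}

\section{Decaying solutions for a compact set of coupling constants}\label{s5}

We now show that a solution which points roughly in the direction $e_1$ can be made to decay, for all $z$ in a box. At each stage we contract along $e_1$ and cancel the part of the second component which the contraction is about to make visible. Levels at which this is done are called \emph{active}. We also allow \emph{idle} levels, at which the transfer matrices are only made to converge.

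\begin{prop}\label{hold}
Fix $d$ and boxes $B_0\Subset B_1\Subset B_2$. There are $A$ and $N_0$ with the following property. Let $\Lambda$ resolve $d$ levels, each active or idle, let $N_*\geq N_0$, and let $V_\nu$ be given for $\nu\leq n_*:=n(N_*)$. Suppose that at each active level
\begin{equation}\label{start}
\|y_{n_*}-\alpha e_1\|_{B_1}\leq|\alpha|/4
\end{equation}
for some constant $\alpha\in\R\setminus\{0\}$. Then $V$ can be continued with $|V_\nu|\leq A/\nu$, $\nu>n_*$, so that the following hold.
\begin{enumerate}[(i)]
\item At active levels, on $B_0$ and for $\nu>n_*$,
\[
\|y_\nu\|\leq|\alpha|(n_*/\nu)^2(\nu/\Lambda)^{0.1},\qquad\|\Phi(\nu,n_*)\|\leq(\nu/\Lambda)^{2.1}.
\]
In particular, $\sum_{\nu>n_*}\|y_\nu\|^2\leq\alpha^2\Lambda e^{1.2N_*}$.
\item As $N\to\infty$ along a certain sequence, we have on $B_2$
\[
\Phi(n(N),0)=\begin{cases}D(e^{-2N})L(-p_N)\big(\Psi+O(e^{-30N})\big)&\text{at active levels,}\\ \Psi+O(e^{-30N})&\text{at idle levels.}\end{cases}
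\]
Here $\Psi\in SL_2(\OO(B_2))$ and $p_N\in\OO(B_2)$ depend on the level. At active levels $\Psi_{11}$ has no zeros in $B_1$, $\|p_N\|_{B_2}\leq e^{O(N)}$, and $p_N=\Psi_{21}/\Psi_{11}+O(e^{-6N})$ on $B_0$. The constants in (ii) may depend on all the data.
\end{enumerate}
\end{prop}

\begin{proof}
Take a box $B_3\Supset B_2$. Apply Lemma~\ref{weil} to $B_0\Subset B_1$, with polynomials satisfying $|\psi_j+1|<0.01$ on $B_0$ and with a disc containing $B_3$. Then
\begin{equation}\label{rem}
\|f-\cS_kf\|_{B_0}\leq Ce^{-3k}\|f\|_{B_1}.
\end{equation}
Let $\delta:=10^{-3}$, let $\eps\leq\delta$ be small, and for $i\geq0$ put
\[
N^{(i)}:=(1+\eps)^iN_*,\qquad n_i:=n(N^{(i)}),\qquad k_i:=2(N^{(i)}-N_*).
\]
We define the potential inductively, together with functions $p^{(i)}$, starting from $p^{(0)}=0$. Write
\[
\Phi(n_i,n_*)=Z_iE_i,\qquad Z_i:=D(e^{-k_i})L(-p^{(i)}),\qquad E_0=I .
\]
We shall maintain, for a constant $C_1$ specified below,
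\begin{equation}\label{E}
\|E_i-E_{i-1}\|_{B_2}\leq e^{-(C_1+30)N^{(i)}},\qquad i\geq1 .
\end{equation}
For large $N_0$ this implies $\|E_i-I\|\leq\frac15$. By \eqref{start}, the vector $E_iy_{n_*}/\alpha$ is then within $\frac12$ of $e_1$ on $B_1$. So the ratio $\xi_i$ of its second component to its first lies in $\OO(B_1)$, with $|\xi_i|\leq1$. Put $\xi_{-1}:=\xi_0$ and
\[
p^{(i+1)}:=\cS_{k_{i+1}}\xi_i .
\]
Abbreviate $N=N^{(i)}$ and $k=k_i$. By Lemma~\ref{weil} there is $C_1$, depending only on the boxes and the $\psi_j$, such that $\|Z_i\|_{B_3}$, $\|Z_{i+1}\|_{B_3}$ and the norm of $e^{4k}\cS_k:\OO(B_1)\to\OO(B_3)$ are all at most $e^{C_1N}$.

Since $p^{(i)}=\cS_k\xi_{i-1}$, we have
\[
p^{(i+1)}-p^{(i)}=P_0+\sum_{j\geq1}w_j^kP_j,\qquad P_0:=\cS_k(\xi_i-\xi_{i-1}),\quad P_j:=\sum_{k\leq l<k_{i+1}}w_j^{l-k}(\xi_i)_{jl}.
\]
On $B_3$, \eqref{E} gives $|P_0|\leq e^{-4k}$, while $|P_j|\leq Ce^{C\eps N-2k}\leq e^{\delta N-2k}$ if $\eps$ is small enough. We fix such an $\eps$.

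We pass from $Z_i$ to $Z_{i+1}$ through matrices $D(u)L(-p)$. By \eqref{LD}, left multiplication by $L(-f)$ adds $u^2f$ to $p$. First, with $u=e^{-k}$, add $P_0$. Next, for each $j$, change $u$ to $e^{k\psi_j}$, add $w_j^kP_j$, and change $u$ back. Finally, change $u$ to $e^{-k_{i+1}}$. This is a $\delta$-chain on $B_3$ of length bounded independently of $i$ and $N_*$. At idle levels use the trivial chain and $Z_i=I$. Proposition~\ref{chain}, with $B=B_2$ and $\beta=4C_1+70$, defines the potential on $(n_i,n_{i+1}]$. It gives
\[
\|E_{i+1}-E_i\|_{B_2}\leq2e^{(2C_1-\beta)N}\leq e^{-(C_1+30)N^{(i+1)}},
\]
which closes the induction.

On $B_0$, every matrix $D(u)L(-p)$ met along the chain satisfies
\[
e^{-1.01k-2\eps N}\leq|u|\leq e^{-0.99k},\qquad|\xi_i-p|\leq Ce^{\delta N-3k},
\]
by \eqref{rem}. It maps $E_iy_{n_*}$ to $(u,(\xi_i-p)/u)^\top$ times a factor of modulus at most $2|\alpha|$. The last assertion of Proposition~\ref{chain} therefore yields, for $n_i<\nu\leq n_{i+1}$,
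\[
\|y_\nu\|\leq C|\alpha|e^{-0.99k+23\delta N},\qquad\|\Phi(\nu,n_*)\|\leq Ce^{1.01k+23\delta N}.
\]
As $k\leq2N$, $e^N\leq\nu/\Lambda$ and $e^{-k}\leq C(n_*/\nu)^2e^{2\eps N}$, this proves (i).

By \eqref{E}, $E_i$ converges on $B_2$ to some $E_\infty$. Statement (ii) follows from \eqref{LD}, \eqref{rem} and \eqref{E}, along $N=N^{(i)}$, with
\[
\Psi:=D(e^{2N_*})E_\infty\Phi(n_*,0),\qquad p_N:=e^{-4N_*}p^{(i)}
\]
at active levels, and $\Psi:=E_\infty\Phi(n_*,0)$ at idle levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coulomb}]
The triples $(J_T,g,\lambda)$ with $(J_T,g)\in\mathcal{C}$ and $\theta(\lambda)\in\Theta$ form a compact set. Through \eqref{z} they give finitely many levels and a compact set of values $z\in\R\setminus\{0\}$, which we enclose in a box $B_0$. Put $V_\nu=0$ for $\nu\leq n_*$, so that \eqref{start} holds with $\alpha=1$, and apply Proposition~\ref{hold}(i) and Lemma~\ref{reduce}.
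\end{proof}

\section{Enlarging the set of coupling constants}\label{s6}

Outside $B_0$ the solution just constructed may be large and may point in any direction. In this section we repair it on a larger set, while keeping it small where it already decays. For $m\geq2$ let
\[
K_m:=\{z\in\R:1/m\leq|z|\leq m\}.
\]
An \emph{$m$-state} is a potential $V$, with finitely many active and idle levels, which satisfies the conclusions of Proposition~\ref{hold} for some $\Lambda$ resolving these levels and some boxes with $K_m\Subset B_0$ and $K_{m+1}\Subset B_2$. We say that $V'$ is an \emph{$(n,A)$-continuation} of $V$ if $V'_\nu=V_\nu$ for $\nu\leq n$ and $|V'_\nu|\leq A/\nu$ for $\nu>n$. Its mass is denoted by $\mu'$.

\begin{lemma}\label{enlarge}
Let an $m$-state and finitely many further levels be given. There is $A$ such that, for arbitrarily large $n$, some $(n,A)$-continuation is an $(m+1)$-state in which all the old levels are active and the further levels are idle. Moreover, $\mu'\leq\mu+1$ on $K_m$ at each previously active level.
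\end{lemma}

\begin{proof}
Let $N\to\infty$ as in Proposition~\ref{hold}(ii), and let $n=n(N)$. At each old level write $\Psi e_1=(f_1,f_2)^\top$. On $K_{m+1}$ this vector is real and non-zero, so it equals $re^{\phi R}e_1$ with $r>0$ and $\phi$ real analytic. Apply \eqref{rot} to small fractions of $\phi$. On a box $B'\Supset K_{m+1}$ sufficiently close to $K_{m+1}$, we get a fixed finite product $G$ of elementary matrices with $G\Psi e_1=e_1$. At an idle level we use the chain given by $D(e^{-2N})G$.

Consider an active level. The function $f_1$ has finitely many zeros in $K_{m+1}$ and none in $K_m$. By Weierstrass' theorem there is a real polynomial $\psi$, vanishing at these zeros with at least their multiplicities, such that $|\psi-2|<0.1$ on $K_m$ and $|\psi|<3$ on $K_{m+1}$. Shrink $B'$ so that $|\psi|<3$ and $\psi/f_1$ is holomorphic near $B'$. The function
\[
f:=p_N+\frac{(e^{-2N\psi}-1)f_2}{f_1}
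\]
then lies in $\OO(B')$, and $\|f\|_{B'}\leq e^{C_1N}$ for some $C_1>0$. By Proposition~\ref{hold}(ii), $f=O(e^{-3.8N})$ on a fixed open neighbourhood $\Omega$ of $K_m$.

Choose a real polynomial $\chi$ with $\chi<1.85$ on $K_{m+1}$, $\chi>1.75$ on $K_m$, and $\chi<-C_1$ on $K_{m+1}\setminus\Omega$. Shrinking $B'$ again, independently of $N$, we have $\re\chi<1.85$ on $B'$ and $\re\chi<-C_1$ on $B'\setminus\Omega$. Thus $\|e^{2N\chi}f\|_{B'}\leq1$ for large $N$. By \eqref{LD}, the following steps form a $\frac1{200}$-chain of bounded length:
\begin{align*}
D(e^{-2N})L(-p_N)&\to D(e^{-N\chi})L(-p_N)\to D(e^{-N\chi})L(f-p_N)\\
&\to Z:=D(e^{-N\psi})L(f-p_N)\to GZ\to D(e^{N\psi-2N})GZ .
\end{align*}
The definition of $f$ gives $Z\Psi e_1=e^{-N\psi}\Psi e_1$. So the last matrix maps $\Psi e_1$ to $e^{-2N}e_1$, and its norm on $B'$ is $O(Ne^{14N})$.

On $K_m$, all matrices along the chain have norm $O(e^{3N})$ and map $\Psi e_1$ to vectors of norm $O(e^{-1.7N})$. Indeed, up to $Z$ they have the form $D(u)L(f')$, with $e^{-2.1N}\leq u\leq e^{-1.75N}$ and $f_2+f'f_1=O(e^{-3.8N})$, and after $Z$ the claim is clear.

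Let $\Lambda'\geq\Lambda$ resolve the old and the further levels together, and take a box with $K_{m+1}\Subset B\Subset B'$, where $B'$ is now common to all levels. Put $V'_\nu=0$ for $n<\nu\leq\Lambda'e^N$, and realise the chains by Proposition~\ref{chain}, with $\Lambda'$, $\eps=1$ and large $\beta$. With $n_*:=\lfloor\Lambda'e^{2N}\rfloor$ we obtain, at all old levels,
\[
y_{n_*}=e^{-2N}e_1+O(e^{-15N})\quad\text{on }B .
\]
At previously active levels we also have $\|y_\nu\|=O(e^{-1.6N})$ on $K_m$ for $n\leq\nu\leq n_*$.

Continue by Proposition~\ref{hold}, with $N_*=2N$, $\alpha=e^{-2N}$, $B_1=B$, and boxes $B_0\Supset K_{m+1}$, $B_2\Supset K_{m+2}$. At previously active levels the mass on $K_m$ beyond the site $n$ is $O(e^{2N-3.2N}+e^{2.4N-4N})=o(1)$. The constants $A$ in both propositions are independent of $N$.
\end{proof}

\section{Splitting of eigenvalues}\label{s7}

Here we replace a level by two nearby levels, each having essentially twice the mass. As the spectral weight of an eigenvalue is bounded below by a multiple of the inverse mass, the total weight will not be lost when this is repeated.

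\begin{lemma}\label{split}
Let an $m$-state and a set $\mathcal{T}$ of its active levels be given. There is $A$ such that, for arbitrarily large $n$ and all $\Delta$ sufficiently close to $n^{-3}$, some $(n,A)$-continuation is an $m$-state in which each $\theta\in\mathcal{T}$ is replaced by the two active levels $\theta\pm\Delta$, the other levels being unchanged. On $K_m$,
\[
\mu'(\theta\pm\Delta,z)\leq2\mu(\theta,z)+1\quad(\theta\in\mathcal{T}),
\]
and $\mu'\leq\mu+1$ at the other active levels.
\end{lemma}

\begin{proof}
Again let $N\to\infty$ as in Proposition~\ref{hold}(ii) and $n=n(N)$, and let $n^3\Delta\to1$. At each active level, $\mu=\mu(\theta,\cdot)$ belongs to $\OO(B_0)$ and is at least $1$ at real points. Choose boxes $K_m\Subset B\Subset B'\subset B_0$ with $\re\mu>0$ on $B'$. Choose $\gamma>0$ with $\gamma|z|\leq\frac14$ on $B'$, and put
\[
r_0:=\min_B|\re z|,\qquad\eps:=\gamma r_0/4\leq\tfrac1{16},\qquad n_1:=n((1+\eps)N),\qquad n_2:=n((2+2\eps)N).
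\]
Let $\kappa>0$ be a small constant and $A_1>2\gamma/\eps$ a large one, to be chosen in this order.

\emph{The potential up to $n_2$.} We prescribe the transfer matrices at the old levels, using $\frac{\eps}{60}$-chains. The accuracy is taken so high that the formulae for $\Phi$ below hold on $B$ with error $O(n^{-10})$. A level that is not mentioned receives the trivial chain.

\begin{enumerate}[(1)]
\item At active levels, Proposition~\ref{hold}(ii) shows that the entries of $\Phi(n,0)$ satisfy $|\Phi_{11}|\asymp n^{-2}$, $\Phi_{12}=O(n^{-2})$ and $\Phi_{21}=O(n^{-4})$ on $B_0$. Left multiplication by $L(-\Phi_{21}/\Phi_{11})$ and then $U(-\Phi_{11}\Phi_{12})$ gives $D(\Phi_{11})$. So, by \eqref{rot}, a chain of bounded matrices on $(n,n_1]$ leads to
\[
\Phi(n_1,0)=R_*D(\mu^{1/2}n^{-2})\quad(\theta\in\mathcal{T}),
\]
where $R_*:=I$ for $\re z>0$ and $R_*:=R$ for $\re z<0$. At the other active levels we arrange $\Phi(n_1,0)=D(n^{-2})$.
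\item Put $V'_\nu=0$ for $n_1<\nu\leq n^2$.
\item Starting at $n^2$, use \eqref{step} to apply $e^{\gamma NzH}$ at the levels in $\mathcal{T}$ and $I$ at the others, with $s=A_1\ell\Lambda/\nu$ on the block following $\nu$. This is completed before $n((2+\eps)N)$, and we continue with zeros up to that site. By the choice of $R_*$, the second column of $\Phi$ is contracted on both halves of $B$.
\item On $(n((2+\eps)N),n_2]$ use a chain which first turns $R_*$ into $R$ and then changes the diagonal factor, leading to
\begin{equation}\label{end}
\Phi(n_2,0)=R\,D(\kappa^{-1}\mu\,n^{-3/2})\quad(\theta\in\mathcal{T}).
\end{equation}
\end{enumerate}

For $\theta\in\mathcal{T}$ let $y_\nu,\widetilde y_\nu$ be the columns of $\Phi(\nu,0)$. The following bounds hold on $B$. For $\nu\leq n$ we have $\widetilde y_\nu=O(n^{2.1})$ by Proposition~\ref{hold}(i). For $n<\nu\leq n_1$ we have $y_\nu=O(n^{-2+\eps})$ and $\widetilde y_\nu=O(n^{2+\eps})$. For $n_1<\nu\leq n_2$ we have $y_\nu=O(n^{-3/2+\eps})$. During (2), $\widetilde y_\nu\cdot\widetilde y_\nu=n^4/\mu+o(1)$, and for $n^2<\nu\leq n_2$
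\[
\|\widetilde y_\nu\|\leq Cn^2(n^2/\nu)^{r_0A_1}+O(n^{2-3\eps}),
\]
with $C$ independent of $\kappa$ and $A_1$ once $n$ is large. Consequently,
\begin{align}
\sum_{\nu\leq n_1}y_\nu\cdot y_\nu&=\mu+o(1),&\Delta^2\sum_{\nu\leq n_1}\|\widetilde y_\nu\|^2&=o(1),\label{first}\\
\sum_{n_1<\nu\leq n_2}\|y_\nu\|^2&=o(1),&\Delta^2\sum_{n_1<\nu\leq n_2}\widetilde y_\nu\cdot\widetilde y_\nu&=\frac1\mu+O(A_1^{-1})+o(1).\label{second}
\end{align}
Both bilinear sums remain bounded if their terms are replaced by squared norms.

\emph{The solutions at $\theta\pm\Delta$.} Write these solutions, for the same $z$, as
\[
y_\nu^\pm=e^{\pm\nu\Delta R}(\xi_\nu y_\nu\pm\Delta\eta_\nu\widetilde y_\nu),\qquad(\xi_0,\eta_0)=(1,0).
\]
By \eqref{X}, the vector $(\xi_\nu,\pm\Delta\eta_\nu)^\top$ is advanced one step by $\Phi^{-1}e^{\mp\Delta R}\Phi$, where $\Phi=\Phi(\nu,0)$. Since $\Phi^{-1}R\Phi=R\Phi^\top\Phi$, this reads
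\[
\begin{pmatrix}\xi_{\nu+1}\\\eta_{\nu+1}\end{pmatrix}=\left(I+\begin{pmatrix}0&-\Delta^2\,\widetilde y_\nu\cdot\widetilde y_\nu\\y_\nu\cdot y_\nu&0\end{pmatrix}+\mathcal{E}_\nu\right)\begin{pmatrix}\xi_\nu\\\eta_\nu\end{pmatrix},
\]
where
\[
\|\mathcal{E}_\nu\|\leq C\Delta\|y_\nu\|\|\widetilde y_\nu\|+C\Delta^2\big(1+\|y_\nu\|^2+\Delta^2\|\widetilde y_\nu\|^2\big).
\]
The Cauchy-Schwarz inequality on each of the ranges in \eqref{first} and \eqref{second} gives $\sum_{\nu\leq n_2}\|\mathcal{E}_\nu\|=o(1)$.

Thus, up to terms with sum $o(1)$, the system is lower triangular on the first range and upper triangular on the second, and its solution is bounded. On the first range $\xi_\nu=1+o(1)$, and $\eta_\nu$ reaches $\mu+o(1)$. On the second range $\eta_\nu=\mu+o(1)$, and so $\xi_{n_2}=O(A_1^{-1})+o(1)$. For $z\in K_m$ it follows that
\begin{equation}\label{double}
\sum_{\nu\leq n_2}\|y^\pm_\nu\|^2=2\mu+O(A_1^{-1})+o(1).
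\end{equation}
On $B$, \eqref{end} and $n_2\Delta\to0$ give
\begin{equation}\label{aligned}
y_{n_2}^\pm=\pm\kappa n^{-3/2}\big(e_1+O(\kappa^{-2}A_1^{-1})+o(1)\big).
\end{equation}

\emph{The potential beyond $n_2$.} Let $d'$ be the new number of levels. For large $n$ they are resolved by $\Lambda':=4d'n^3$. Take $N_*:=N_0$ from Proposition~\ref{hold} for $d'$, $B_1=B$ and boxes $B_0\Supset K_m$, $B_2\Supset K_{m+1}$. This number and the corresponding $A$ do not depend on $n$, $\kappa$ or $A_1$. Put $V'_\nu=0$ for $n_2<\nu\leq\Lambda'e^{N_*}$.

If $\kappa^2A_1$ is large, \eqref{aligned} gives \eqref{start} at the levels $\theta\pm\Delta$, with $\alpha=\pm\kappa n^{-3/2}$. At the other active levels \eqref{start} holds with $\alpha=n^{-2}$. We may therefore continue by Proposition~\ref{hold}. The mass beyond $n_2$ is at most $3\alpha^2\Lambda'e^{1.2N_*}$. At the split levels this is $12d'\kappa^2e^{1.2N_*}$, and at the other active levels the whole mass beyond $n$ is $o(1)$. In view of \eqref{double}, it remains to choose $\kappa$ small, then $A_1$ large, and finally $n$ large.
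\end{proof}

\section{Dense eigenvalues and singular continuous spectrum}\label{s8}

The two operations are now applied alternately.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $h(n)\leq n^{1/4}$ and that $\Theta$ is infinite. Enumerate the set $\Theta':=\{\min(\theta,\pi-\theta):\theta\in\Theta\}$. Begin with $V=0$, regarded as a $2$-state whose only level is the first element of $\Theta'$, which is idle. Levels outside $\Theta'$ will be called \emph{auxiliary}. Given an $m$-state, perform two operations.
\begin{enumerate}[(1)]
\item Split all active auxiliary levels by Lemma~\ref{split}. Choose $\Delta=\Delta_m$ so that the new levels avoid $\Theta'$. We also require that $\Delta_m\leq\Delta_{m-1}/2$, and that the closed intervals of radius $2\Delta_m$ about the levels being split are disjoint, with total length at most $1/m$.
\item Apply Lemma~\ref{enlarge}, adding as idle levels the next element of $\Theta'$ and one new auxiliary level. The auxiliary levels so introduced are chosen to be dense in $(0,\frac\pi2)$.
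\end{enumerate}
In each operation $A$ is known before $n$ is chosen. We take $n$ larger than all earlier choices, and so large that $h(\nu T)\geq AT$ for $\nu>n$. The potentials then stabilise at every site. Their limit $V$ defines a sequence $q$ with $|q_n|\leq h(n)/n$, and all the intermediate potentials obey the same bound.

Let $\theta\in\Theta'$ and $z\in\R\setminus\{0\}$. From some point on, $\theta$ is active and $z\in K_m$. The proofs of Lemmas~\ref{enlarge} and \ref{split} show that, at an active level which is not split, the mass on $K_m$ increases by at most $o(1)$ as $n\to\infty$. We may thus require the increase in the $m$-th round to be at most $2^{-m}$. The masses at $(\theta,z)$ then remain bounded, and by Fatou's lemma the limit potential has $\mu(\theta,z)<\infty$. Lemma~\ref{reduce} gives (i).

Now fix $J_T$ and $g\neq0$. As $q\in l^2$, the theorem of Kaluzhny and Shamis \cite{KS} applies: a perturbation which tends to zero and has square-summable $T$-step differences preserves the essential support of the a.c.\ spectrum of $J_T$. Together with Weyl's theorem, this gives $\sigma_{a.c.}(J_T+gQ)=\sigma_{ess}(J_T+gQ)=\sigma_{ess}(J_T)$.

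It remains to find singular continuous spectrum in each open interval $\mathcal{I}$ whose closure lies in $\sigma_{ell}(J_T)$ and avoids $\theta(\lambda)=\frac\pi2$. The first formula in \eqref{z} maps $\mathcal{I}$ diffeomorphically onto an interval $\mathcal{I}'$ of levels, and the second maps $\mathcal{I}$ into some $K_{m_0}$. For some $m\geq m_0$, the $m$-state has an active auxiliary level all of whose descendants lie in a compact subset of $\mathcal{I}'$.

After $l$ further rounds this level has $2^l$ descendants. In each round a bound $\mu$ for their masses on $K_{m_0}$ is replaced by $2\mu+2$, so these masses are at most $C2^l$. Let $\omega_l$ be the uniform probability measure on the corresponding $2^l$ points of $\mathcal{I}$. Let $\rho_l$ be the spectral measure, for the first basis vector, of the operator with the potential of that state. An eigenvector with $u_1=1$ contributes an atom of weight $\|u\|^{-2}$. By Lemma~\ref{reduce}, therefore,
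\[
\rho_l\geq c\,\omega_l,\qquad\text{with $c>0$ independent of }l .
\]
The operators converge strongly, so $\rho_l$ converges weakly to the spectral measure $\rho$ of $J_T+gQ$. The intervals chosen in (1) are nested and disjoint within each generation, and their total length tends to zero. Hence $\omega_l$ converges weakly to a probability measure $\omega$, without atoms, carried by a compact subset of $\mathcal{I}$ of Lebesgue measure zero. Since $\rho\geq c\,\omega$, the singular continuous part of $\rho$ charges $\mathcal{I}$. This proves (ii).
\end{proof}

We conclude with the original setting of \cite{Na,Si,vNW}, in which no energy is exceptional.

\begin{thm}\label{cont}
Let $\mathcal{K}\subset(0,\infty)$ be countable and let $0<h(t)\to\infty$. There is a real $q\in C^\infty[0,\infty)$, vanishing near $0$, with $|q(t)|\leq h(t)/(1+t)$, such that $k^2$ is a Dirichlet eigenvalue of $-\frac{d^2}{dt^2}+gq$ in $L^2(0,\infty)$ for every $k\in\mathcal{K}$ and every real $g\neq0$.
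\end{thm}

\begin{proof}
Fix a real $\varphi\in C_0^\infty(0,1)$ with integral $1$. For all but countably many $\tau>0$, the points $1,e^{\pm2ik\tau}$, $k\in\mathcal{K}$, are distinct and all the numbers $\int\varphi(s)e^{2ik\tau s}ds$ are non-zero. Fix such a $\tau$ and put
\[
q(t):=\tau^{-1}\sum_{n\geq1}V_n\varphi(t/\tau-n).
\]
The substitution $u=(\sin kt,\cos kt)\cdot y$, $u'=k(\cos kt,-\sin kt)\cdot y$ turns the equation into
\[
y'=zq(t)X_t(k)y,\qquad y(0)=e_1,\qquad z:=-g/(2k),
\]
with $X_t(k)$ as in \eqref{X}. The transfer matrix across the $n$-th cell is an entire function of $zV_n$, with linear coefficient $\int\varphi(s)X_{(n+s)\tau}(k)\,ds$.

Take the numbers $k\tau$ as levels. By the choice of $\tau$, the first paragraph of the proof of Lemma~\ref{block} applies to these coefficients. Modulo any power of $z$, the cell matrices are time-ordered exponentials of elements of $z\cV$, and so lie in $\exp\mathfrak g$. Thus Lemma~\ref{block} and \eqref{step} hold, with constants which now depend on the levels. Propositions~\ref{chain} and \ref{hold} and Lemma~\ref{enlarge} use the system only through \eqref{step}, and uniformity in the levels was needed only for splitting. Repeated application of Lemma~\ref{enlarge}, as in the proof of Theorem~\ref{main}(i), gives a bounded sequence $V$ with the required decay and with $\sum\|y(n\tau)\|^2<\infty$ for all $k\in\mathcal{K}$ and real $z\neq0$. Hence $u\in L^2$.
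\end{proof}

\begin{remark}
The functions $u(|x|)/|x|$ show that the same numbers $k^2$ are eigenvalues of $-\Delta+gq(|x|)$ in $L^2(\R^3)$ for every real $g\neq0$.
\end{remark}

\end{document}
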